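# The size of the cube in the discrete Zhang inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The discrete Zhang inequality of Alonso-Gutiérrez, Lucas and Martín Goñi enlarges a convex body in $\mathbb R^n$ by the cube $(-1,1)^{n-1}$. We prove it in every dimension with a strictly smaller cube and the same sharp constant. We show that the smallest admissible radius is $1-\Theta(\log n/n)$. The discrete Berwald inequality is improved in the same way. If a loss of $C^n$ in the constant is allowed, the critical radius is exactly $1/2$.

## 1. Introduction

Let $n\ge2$ and $d=n-1$, and identify $\mathbb R^d$ with $e_n^\perp$. Write $G(X)=\#(X\cap\mathbb Z^d)$. Let $\mu$ be the product of counting measure on $\mathbb Z^d$ and Lebesgue measure on $\mathbb R$.

For a convex body $K\subset\mathbb R^n$, let $P$ be its projection onto $\mathbb R^d$, and let $f(x)$ be the length of its chord over $x\in P$. Let $K^s$ be its Steiner symmetral with respect to $\mathbb R^d$. Put
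$$\mathcal I(K)=n\int_0^\infty r^{n-1}\mu\big(K\cap(K+re_n)\big)\,dr .$$
For a cube $W\subset\mathbb R^d$, consider the inequality
$$\frac{\binom{2n}{n}}{n^n}\,\mathcal I(K)\,G(P)^n\le\mu(K^s+W)^{n+1}.\tag{Z}$$

### Previous results

With volumes in place of $\mu$ and $G$, and with no cube, (Z) is an inequality of Gardner and Zhang [GZ]. That inequality implies Zhang's projection inequality, and it is an equality for simplices. Large dilates of a simplex therefore show that the constant in (Z) cannot be increased, whatever $W$ is.

The main theorem of Alonso-Gutiérrez, Lucas and Martín Goñi [ALM, Theorem 1.2] is (Z) for $W=(-1,1)^d$, under the assumption that $f$ is maximal at $0$. It rests on the discrete Berwald inequality of Alonso-Gutiérrez, Lucas and Yepes Nicolás [ALY, Theorem 1.4], which has the same cube and the same assumption.

Alonso-Gutiérrez and Sánchez-Loscertales [AS] recently removed the assumption on the maximum from both results, keeping the cube $(-1,1)^d$. To my knowledge these are the best previous results.

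### New results

**Theorem 1.** There is an absolute constant $c>0$ such that (Z) holds for every $n\ge2$, every convex body $K\subset\mathbb R^n$, and every translate $W$ of
$$\Big[0,\;2-c\,\frac{\log n}{n}\Big]^{n-1}.$$
For all sufficiently large $n$ one may take $c=2/25$.

The order $\log n/n$ is best possible, even under the assumption of [ALM].

**Theorem 2.** Fix $a>2$. For all sufficiently large $n$, (Z) fails for $W=[-\varepsilon,\varepsilon]^{n-1}$ with $\varepsilon=1-a\log n/n$. It fails for a polytope $K$ that is symmetric in all coordinate hyperplanes.

Let $\varepsilon_n$ be the infimum of the radii $\varepsilon$ such that (Z) holds for all $K$ with $W=[-\varepsilon,\varepsilon]^{n-1}$. The previous bound was $\varepsilon_n\le1$. Theorems 1 and 2 give $\varepsilon_n<1$ for every $n$, and for large $n$
$$1-(2+o(1))\frac{\log n}{n}\;\le\;\varepsilon_n\;\le\;1-\frac{\log n}{25\,n}.$$
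I do not determine the exact coefficient of $\log n/n$.

The smaller cube can change the bound substantially. Take $K=\operatorname{conv}\{0,e_1,\dots,e_d\}\times[0,1]$. Then $\mu(K^s+(-1,1)^d)=2^d$. For the closed cube of radius $1-\delta$, with $\delta$ of order $\log n/n$, the measure is $\sum_{j\le1/\delta}\binom dj=2^{o(n)}$. So the right side of (Z) drops by a factor $2^{(1-o(1))n^2}$.

Theorem 1 is a special case of an improved discrete Berwald inequality. For $f:P\to[0,\infty)$ and $x\in P+W$, put
$$f^W(x)=\sup\{f(x'):x'\in P,\ x-x'\in W\}.$$
A sum of a function without a stated range runs over the lattice points of its domain.

**Theorem 3.** There is an absolute constant $c>0$ with the following property. Let $d\ge1$, $0<p<q$ and $m=d+\max\{p,1\}$. Let $W$ be any translate of $[0,2-c\log m/m]^d$. If $P\subset\mathbb R^d$ is compact and convex, $G(P)>0$, and $f:P\to[0,\infty)$ is concave and upper semicontinuous, then
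$$\bigg(\frac{\binom{d+q}{d}}{G(P)}\sum f^q\bigg)^{1/q}\le\bigg(\frac{\binom{d+p}{d}}{G(P)}\sum (f^W)^p\bigg)^{1/p}.$$
For all sufficiently large $m$ one may take $c=2/25$.

A chord of length $\ell$ meets its translate by $r$ in a segment of length $(\ell-r)_+$. Hence $\mathcal I(K)=\frac1{n+1}\sum f^{n+1}$. Also $\mu(K^s+W)=\sum f^W$. So, as in [ALM], (Z) is equivalent to
$$\binom{2n}{n-1}G(P)^n\sum f^{n+1}\le\Big(n\sum f^W\Big)^{n+1}.\tag{Z$'$}$$
This is trivial if $G(P)=0$. Otherwise it is Theorem 3 with $p=1$ and $q=n+1$. Thus Theorem 3 implies Theorem 1.

Finally, let $\Gamma_n(\varepsilon)$ be the largest constant that can replace $\binom{2n}{n}n^{-n}$ in (Z) when $W=[-\varepsilon,\varepsilon]^{n-1}$. By the remark on simplices, $\Gamma_n(\varepsilon)\le(4/n)^n$ always.

**Theorem 4.** If $\varepsilon\ge1/2$, then $\Gamma_n(\varepsilon)\ge\frac18(8n)^{-n}$. If $0<\varepsilon<1/2$, there is $a(\varepsilon)>0$ such that $\Gamma_n(\varepsilon)\le e^{-a(\varepsilon)n^2}$ for all large $n$.

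### Method and tools

We pass between lattice points and volume by adding a unit cube, as in [ALY, AS]. We reduce to anti-blocking sets by Blaschke shaking, as Freyer and Lucas [FL] do for other lattice point problems.

The new ingredient is Proposition 5. The Riemann sum of a decreasing function, sampled at the lowest corner of each unit cell, dominates the integral. We show that, for the functions arising here, this remains true after shifting all sample points by $c\log m/m$ in every coordinate.

We use three published results.

* **Berwald [Be].** If $F\ge0$ is concave on a convex body $L\subset\mathbb R^d$, then $\big(\binom{d+p}{d}\operatorname{vol}(L)^{-1}\int_LF^p\big)^{1/p}$ is nonincreasing in $p>0$.
* **Prékopa, Borell, Brascamp–Lieb** (see [Bo, BL]). Marginals of log-concave functions are log-concave. For $F$ as above and $p>0$, the function $s\mapsto\big(\int_{L\cap\{x_i=s\}}F^p\big)^{1/(d-1+p)}$ is concave where it is positive.
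* **Fradelizi [Fr].** A log-concave function $g$ on $\mathbb R^k$ with $0<\int g<\infty$ and barycenter $\gamma$ satisfies $g(\gamma)\ge e^{-k}\sup g$.

Below, $C$ denotes absolute constants that may change from line to line. We write $\mathbf 1_S=\sum_{j\in S}e_j$ and $\mathbf 1=(1,\dots,1)$. A point has zero-dimensional volume $1$. A compact convex set $H\subset[0,\infty)^d$ is *anti-blocking* if $x'\in H$ whenever $x\in H$ and $0\le x'\le x$ coordinatewise.

## 2. Reduction to a shifted Riemann sum

For $L\subset[0,\infty)^d$ and $0<\eta<1$, let
$$N_\eta(L)=\#\{y\in\mathbb Z_{\ge0}^d:\ y+\eta\mathbf 1\in L\}.$$

**Proposition 5.** Let $p,m,c$ be as in Theorem 3, and let $\eta=c\log m/m$. Let $P$ be anti-blocking, and suppose that each $b_i=\max_{x\in P}x_i$ is an integer. Let $f\ge0$ be concave, upper semicontinuous, and nonincreasing in each coordinate on $P$. Put $L_t=\{f\ge t\}+[0,1]^d$. Then
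$$\int_0^\infty\operatorname{vol}(L_t)\,pt^{p-1}dt\le\int_0^\infty N_\eta(L_t)\,pt^{p-1}dt .$$

The proof occupies Sections 3 and 4.

**Proof of Theorem 3, given Proposition 5.** For a compact convex set $X$, let $\operatorname{sh}_iX$ be obtained by sliding each chord parallel to $e_i$ along its line until its lower end is at $x_i=0$. This set is compact and convex, because chord length is concave and upper semicontinuous. The operation preserves inclusions.

Suppose $X\subset\{x_j\ge0\}$ is closed under decreasing $x_j$ towards $0$, where $j\ne i$. Then the chords parallel to $e_i$ can only grow as $x_j$ decreases, so $\operatorname{sh}_iX$ has the same property. Hence $X^*=\operatorname{sh}_d\cdots\operatorname{sh}_1X$ is anti-blocking. We claim that
$$G(X)\le G(X^*),\qquad G\big(X^*+[0,1-\eta]^d\big)\le G(X+W).\tag{1}$$

The first inequality holds because $[0,\ell]$ contains the most integers among intervals of length $\ell$.

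For the second, let $W'\subset e_i^\perp$ be compact and let $a\in\mathbb R$. If a lattice line parallel to $e_i$ meets $\operatorname{sh}_iX+W'+[0,1-\eta]e_i$, it does so in the interval $[0,\ell+1-\eta]$. Here $\ell$ is the greatest length of a chord of $X$ that some element of $W'$ moves onto this line. That interval contains $\lfloor\ell+2-\eta\rfloor$ integers. On the same line, $X+W'+[a,a+2-\eta]e_i$ contains a closed interval of length $\ell+2-\eta$, and hence at least as many lattice points. Summing over lines, and applying this successively for $i=1,\dots,d$, proves (1).

Let $H_t=\{f\ge t\}$. Apply the $d$ shakings to the hypograph $\{(x,t):0\le t\le f(x)\}$. The result is the hypograph of an upper semicontinuous concave function whose superlevel sets are the $H_t^*$.

Restrict this function to $H_0^*\cap\prod_i[0,b_i]$, where $b_i=\lfloor\max_{H_0^*}x_i\rfloor$. No lattice point is lost, and $b_ie_i$ lies in the new domain. So Proposition 5 applies to the restriction. Call its superlevel sets $H'_t$, and put $L_t=H'_t+[0,1]^d$.

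For an anti-blocking set $H$ and $a\ge0$,
$$H+[0,a]^d=\{x\ge0:\ (x-a\mathbf 1)_+\in H\}.\tag{2}$$
Hence $N_\eta(L_t)=G(H'_t+[0,1-\eta]^d)$. Also, $L_t$ contains a unit cube at each lattice point of $H_t'$, and these cubes do not overlap. By (1),
$$G(H_t)\le\operatorname{vol}(L_t),\qquad N_\eta(L_t)\le G(H_t+W).$$

The sets $L_t$ are the superlevel sets of a concave function $F\ge0$ on the convex body $L_0$. The sets $H_t+W$ are the superlevel sets of $f^W$. Integration in $t$ and Proposition 5 give
$$G(P)\le\operatorname{vol}(L_0),\qquad\sum f^q\le\int F^q,\qquad\int F^p\le\sum(f^W)^p .$$
Insert these into Berwald's inequality, written as
$$\operatorname{vol}(L_0)^{q/p-1}\binom{d+q}{d}\int F^q\le\bigg(\binom{d+p}{d}\int F^p\bigg)^{q/p}.$$
This gives Theorem 3. ∎

## 3. An estimate for one level set

In this section $L=H+[0,1]^d$ with $H$ anti-blocking, and
$$0<\eta\le10^{-4},\qquad\tau=3\eta,\qquad\beta=\sqrt\eta .$$

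Let $D\subset[0,1]^d$ be anti-blocking with positive volume. Write $\gamma(D)$ for its centroid, and put
$$\phi_i^D(s)=\operatorname{vol}_{d-1}(D\cap\{x_i=s\}).$$
This function is log-concave, nonincreasing, at most $1$, and right-continuous at $0$.

For $y\in\mathbb Z^d_{\ge0}$, put $D_y=(L-y)\cap[0,1]^d$ and $v(y)=\operatorname{vol}(D_y)$. Call $y$ a *cell* if $v(y)>0$. For a cell, abbreviate $\phi_i^y=\phi_i^{D_y}$ and $\gamma(y)=\gamma(D_y)$. Note that $D_y\subset D_u$ whenever $0\le u\le y$.

A cell is *good* if $y+\eta\mathbf 1\in L$, and *bad* otherwise. Every $y$ counted by $N_\eta(L)$ is a cell, so
$$N_\eta(L)-\operatorname{vol}(L)=A-B,\qquad A=\sum_{y\text{ good}}(1-v(y)),\qquad B=\sum_{y\text{ bad}}v(y).\tag{3}$$

To compare the gain $A$ with the loss $B$, we measure how much the sections drop on $[0,\tau]$ and on $[\tau,2\tau]$:
$$E_y=\sum_i\big(\phi_i^y(0)-\phi_i^y(\tau)\big),\qquad E=\sum_yE_y,\qquad J=\sum_{y,i}\big(\phi_i^y(\tau)-\phi_i^y(2\tau)\big).$$
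Here $y$ runs over all cells.

**Proposition 6.** We have $B\le7\eta E$ and
$$J\le C\log(1/\eta)\,e^{2.8\eta d}\Big(\frac{A+B}{\beta}+\beta E\Big).$$

We prove this through six lemmas.

**Lemma 7.** Let $g:[0,1]^k\to[0,1]$ be log-concave and nonincreasing in each variable, with positive integral and barycenter $\gamma$. Then
$$e^{-k}\,\sup g\,\prod_i\gamma_i\le\int g\le e^k\,\sup g\,\prod_i\gamma_i .$$
In particular,
$$\frac{\operatorname{vol}D}{e\,\gamma_i(D)}\le\phi_i^D(0)\le\frac{e\operatorname{vol}D}{\gamma_i(D)}.\tag{4}$$

*Proof.* Monotonicity gives $\int g\ge g(\gamma)\prod\gamma_i$, so the lower bound follows from Fradelizi's inequality.

For the upper bound, let $X$ have density $g/\int g$. Let $h(x)=\prod\gamma_i^{-1}e^{-x_i/\gamma_i}$, a probability density on $[0,\infty)^k$. By Jensen's inequality,
$$1\ge\frac{\int gh}{\sup g}=\frac{\int g}{\sup g}\,\mathbb E\,h(X)\ge\frac{\int g}{\sup g}\cdot\frac{e^{-k}}{\prod\gamma_i}.\qquad∎$$

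**Lemma 8 (bad cells).** If $u$ is bad, then $v(u)\le7\eta E_u$, and $\phi_j^u(0)\le4E_u$ for every $j$.

*Proof.* Since $\gamma(u)\in D_u$ and $\eta\mathbf 1\notin D_u$, some $\gamma_i(u)$ is less than $\eta$. By (4), $\phi_i^u(0)\ge v(u)/(e\eta)$. Also
$$\eta\, v(u)\ge\int_0^1s\,\phi_i^u(s)\,ds\ge\tfrac12\tau^2\phi_i^u(\tau).$$
Thus $E_u\ge(\frac1e-\frac29)v(u)/\eta\ge v(u)/(7\eta)$.

For any $j$, we then have $\phi_j^u(0)\le E_u+\phi_j^u(\tau)\le E_u+v(u)/\tau\le4E_u$. ∎

Call the direction $i$ *steep* in the cell $y$ if $\gamma_i(y)<1/400$.

**Lemma 9 (directions that are not steep).** If $i$ is not steep in $y$, then
$$\phi_i^y(\tau)-\phi_i^y(2\tau)\le C\eta\min\{v(y),1-v(y)\}.$$

*Proof.* Write $\phi=\phi_i^y$, $v=v(y)$ and $\theta=1/400$. Fradelizi's inequality and monotonicity give $\phi(\theta)\ge\phi(0)/e$. Since $2\tau\le\theta/2$ and $\log\phi$ is concave,
$$\phi(\tau)-\phi(2\tau)\le\phi(0)\log\frac{\phi(\tau)}{\phi(2\tau)}\le\frac{2\tau}{\theta}\,\phi(0)\log\frac{\phi(\theta/2)}{\phi(\theta)}\le\frac{2e\tau}{\theta}\big(\phi(\theta/2)-\phi(\theta)\big).$$
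The last difference is at most $\phi(\theta/2)\le2v/\theta$. It is also at most $1-\phi(\theta)\le(1-v)/(1-\theta)$. ∎

Steep directions will be charged to lower cells, using the next lemma.

**Lemma 10 (descent).** Suppose $\phi_i^y(\tau)>0$. There is a set $S\subset\{1,\dots,d\}\setminus\{i\}$ such that:

* $z=y-\mathbf 1_S$ is a good cell;
* $z+e_j$ is a bad cell for every $j\in S$;
* for every $T\subset S$,
$$\phi_i^y(\tau)\le(e\eta)^{|T|}\,\phi_i^{y-\mathbf 1_T}(\tau).\tag{5}$$

*Proof.* Let $\sigma$ be the centroid of the slice $\Sigma=D_y\cap\{x_i=\tau\}$, and let $S_0=\{j:\sigma_j<\eta\}$. Then $i\notin S_0$.

If $j\neq i$ and $y_j=0$, then by (2) membership in $D_y$ does not depend on $x_j\in[0,1]$, so $\sigma_j=1/2$. Hence $y-\mathbf 1_{S_0}\ge0$. This cell is good, because
$$y-\mathbf 1_{S_0}+\eta\mathbf 1\le y+\sigma\in L.$$
Take $S\subset S_0$ minimal under inclusion such that $y-\mathbf 1_S$ is good. The first two assertions follow.

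For nonempty $T\subset S$, let $g$ be the marginal of the indicator of $\Sigma$ on the coordinates in $T$. Lemma 7 gives $\phi_i^y(\tau)\le(e\eta)^{|T|}\sup g$. Since $L$ is anti-blocking, the product of $[0,1]^T$ with any fiber of $\Sigma$ over these coordinates lies in $D_{y-\mathbf 1_T}\cap\{x_i=\tau\}$. So $\sup g\le\phi_i^{y-\mathbf 1_T}(\tau)$. ∎

The next lemma lets us sum over steep directions at a logarithmic cost, instead of a factor $d$.

**Lemma 11.** Let $D'\subset D\subset[0,1]^d$ be anti-blocking with positive volume, and let $r\ge0$ be an integer. Suppose that every $i$ in an index set $I$ satisfies
$$\gamma_i(D')<\tfrac1{400},\qquad\gamma_i(D)\ge\tfrac1{25},\qquad\phi_i^{D'}(\tau)\le(e\eta)^r\phi_i^D(\tau).$$
Then
$$\sum_{i\in I}\phi_i^{D'}(\tau)\le C\log(1/\eta)\,(r+1)(e\eta)^r\operatorname{vol}D .$$

*Proof.* Let $k=|I|$ and $k_0=(r+1)\lceil\log_2(1/\eta)\rceil$. By (4), each term is at most $25e\,(e\eta)^r\operatorname{vol}D$. This settles the case $k\le k_0$.

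Let $k>k_0$. The marginals $g',g$ of the indicators of $D',D$ on the coordinates in $I$ satisfy $g'\le g$. Both halves of Lemma 7 give
$$\operatorname{vol}D'\le(e/400)^k\sup g\le(25e^2/400)^k\operatorname{vol}D\le2^{-k}\operatorname{vol}D .$$
Each term is at most $\operatorname{vol}(D')/\tau$. So the sum is at most
$$k2^{-k}\operatorname{vol}(D)/\tau\le k_02^{-k_0}\operatorname{vol}(D)/\tau\le k_0\,\eta^r\operatorname{vol}D.\qquad∎$$

A nearly full cell contributes little to $A$. The last lemma handles descents that end in such a cell.

**Lemma 12.** Let $u$ be a bad cell. There is at most one $j$ such that $u-e_j$ is a cell with $v(u-e_j)>1-\beta$. For such a $j$,
$$\sum_{i\ne j:\ \gamma_i(u)<1/25}\phi_i^u(0)\le96\,\beta E_u .$$

*Proof.* Fix such a $j$ and any index set $I$ not containing $j$. For $\xi\in[0,1]^I$ and $s\in[-1,1]$, let $g(\xi,s)$ be the volume of the section of $L-u$ on which $x_I=\xi$, $x_j=s$, and the remaining coordinates lie in $[0,1]$. The function $g$ is log-concave, nonincreasing in each variable, and at most $1$.

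Put $w=(\frac12\mathbf 1_I,-4\beta)$. We claim that
$$g(w)\ge\tfrac12.\tag{6}$$
Otherwise the convex set $\{\xi:g(\xi,-4\beta)\ge\frac12\}$ misses the center of $[0,1]^I$, and so has measure at most $\frac12$. For $\xi$ outside this set and $-4\beta\le s\le0$ we have $g(\xi,s)<\frac12$. Hence $1-v(u-e_j)\ge\frac12\cdot\frac12\cdot4\beta=\beta$, a contradiction.

First take $I$ to consist of all indices other than $j$. Then (6) says that $L-u$ contains the point with $j$-th coordinate $-4\beta$ and all other coordinates $\frac12$. If this held for two values of $j$, the midpoint of the two points would have all coordinates at least $\frac14-2\beta>\eta$. Then $u$ would be good. This proves uniqueness.

Now take $I=\{i\ne j:\gamma_i(u)<1/25\}$. We may assume $k=|I|\ge1$. Write $v=v(u)$ and $M=\sum_{i\in I}\phi_i^u(0)$.

By (6) and log-concavity, $g((1-\lambda)x+\lambda w)\ge2^{-\lambda}g(x)$ for $0<\lambda<1$. Integrating over $x\in[0,1]^I\times[0,1]$ gives
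$$2^{-\lambda}(1-\lambda)^{k+1}v\le\int_{[\lambda/2,1]^I\times[-4\beta\lambda,1]}g=v-\frac\lambda2M+4\beta\lambda\,\phi_j^u(0)+o(\lambda)$$
as $\lambda\to0$. In this expansion, overlaps of the boundary slabs have volume $O(\lambda^2)$. Also, the log-concave function $s\mapsto\int g(\xi,s)\,d\xi$ is continuous at $0$, because $v(u)>0$ places $0$ in the interior of its support.

Comparing first-order terms,
$$\tfrac12M\le4\beta\phi_j^u(0)+(k+1+\log2)v\le4\beta\phi_j^u(0)+3kv .$$
By (4), $M\ge25kv/e\ge9kv$. Therefore $M\le24\beta\phi_j^u(0)$, and Lemma 8 finishes the proof. ∎

**Proof of Proposition 6.** Lemma 8 gives $B\le7\eta E$. Put
$$\Lambda=\sum_{T\subset\{1,\dots,d\}}(|T|+1)(e\eta)^{|T|}\le(1+e\eta d)\,e^{e\eta d}\le Ce^{2.8\eta d}.$$

By Lemma 9, the pairs $(y,i)$ with $i$ not steep in $y$ contribute at most $C\eta d\,(A+B)$ to $J$.

Every other pair contributes at most $\phi_i^y(\tau)$. For each such pair with $\phi_i^y(\tau)>0$, fix $S$ and $z$ as in Lemma 10. We split these pairs into three classes.

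*Class 1: $v(z)\le1-\beta$.* Group the pairs by $(z,S)$, which determines $y$. By (5), Lemma 11 applies to each group with $D'=D_y$, $D=[0,1]^d$ and $r=|S|$. There are at most $A/\beta$ good cells $z$ with $v(z)\le1-\beta$. So this class contributes at most $C\log(1/\eta)\,\Lambda A/\beta$.

For the remaining pairs, $v(z)>1-\beta$. Steepness and (4) give $v(y)\le e/400$, so $S\ne\emptyset$. Choose $j\in S$, and put $u=z+e_j$ and $T=S\setminus\{j\}$. Then $u$ is bad, $i\ne j$, and $y=u+\mathbf 1_T$. By (5),
$$\phi_i^y(\tau)\le(e\eta)^{|T|}\phi_i^u(\tau).\tag{7}$$

*Class 2: $v(z)>1-\beta$ and $\gamma_i(u)\ge1/25$.* Group the pairs by $(u,T)$. Apply Lemma 11 with $D'=D_y$, $D=D_u$ and $r=|T|$. This class contributes at most $C\log(1/\eta)\,\Lambda B$.

*Class 3: $v(z)>1-\beta$ and $\gamma_i(u)<1/25$.* By Lemma 12, $u$ determines $j$. By (7) and Lemma 12, the pairs with a given $(u,T)$ contribute at most $(e\eta)^{|T|}\,96\beta E_u$. So this class contributes at most $96\,\Lambda\beta E$.

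Adding the four contributions, and using $\eta d\le e^{2.8\eta d}$, proves the proposition. ∎

## 4. Proof of Proposition 5

We may assume $f\not\equiv0$. Take $c\le2/25$, and suppose for now that $\eta\le10^{-4}$.

Let $\bar A,\bar B,\bar E,\bar J$ be the integrals, against $pt^{p-1}dt$, of the quantities $A,B,E,J$ attached to $L_t$. These integrals are finite. By (3), we must show that $\bar A\ge\bar B$.

**Step 1: $\bar E\le e^{3.2\eta m}\bar J$.** Let $F$ be the concave function with superlevel sets $L_t$. For $0<s<b_i+1$, put
$$\Phi_i(s)=\int_0^\infty\operatorname{vol}_{d-1}(L_t\cap\{x_i=s\})\,pt^{p-1}dt=\int_{L_0\cap\{x_i=s\}}F^p .$$
Summing over the cells with $y_i=k$ gives
$$\bar E=\sum_i\sum_{k=0}^{b_i}\big(\Phi_i(k+)-\Phi_i(k+\tau)\big),\qquad\bar J=\sum_i\sum_{k=0}^{b_i}\big(\Phi_i(k+\tau)-\Phi_i(k+2\tau)\big).$$

Since $m\ge d-1+p$, the function $\psi=\Phi_i^{1/m}$ is positive, concave and nonincreasing on $(0,b_i+1)$. Because $b_i$ is an integer, this interval contains all of $(k,k+1)$ for each $k$ in the sums. Hence, for almost every $s\in(0,\tau)$,
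$$\psi(k+s+\tau)\ge\frac{1-s-\tau}{1-s}\,\psi(k+s)\ge\frac{1-2\tau}{1-\tau}\,\psi(k+s),\qquad|\psi'(k+s+\tau)|\ge|\psi'(k+s)|.$$
As $-\Phi_i'=m\psi^{m-1}|\psi'|$, integration over $s\in(0,\tau)$ gives
$$\bar E\le\Big(\frac{1-\tau}{1-2\tau}\Big)^{m-1}\bar J\le e^{3.2\eta m}\bar J .$$

**Step 2.** Suppose $\bar A<\bar B$. Since $\bar B\le7\eta\bar E$, we have $\bar E>0$ and $\bar A+\bar B\le14\eta\bar E$. Step 1 and Proposition 6 then give
$$\bar E\le C\sqrt\eta\,\log(1/\eta)\,e^{6\eta m}\,\bar E .$$
Now $\sqrt\eta\log(1/\eta)\le C\eta^{0.49}$, and $e^{6\eta m}=m^{6c}\le m^{0.48}$. Therefore
$$1\le C\,(c\log m)^{0.49}\,m^{-0.01}.\tag{8}$$

If $c$ is a small enough absolute constant, then for every $m\ge2$ we have $\eta\le10^{-4}$ and (8) is false. The same holds for $c=2/25$ when $m$ is large. In both cases $\bar A\ge\bar B$. ∎

This completes the proofs of Theorems 1 and 3.

## 5. Proof of Theorem 2

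Let $k=n-2$, $\delta=a\log n/n$ and $W=[-1+\delta,1-\delta]^d$. For large $R$, define
$$P=\{(x,s)\in\mathbb R^k\times[-1,1]:\ \|x\|_\infty\le R(1-|s|/2)\},\qquad f(x,s)=1-\|x\|_\infty/R .$$
Let $K=\{(x,s,t):(x,s)\in P,\ |t|\le f(x,s)/2\}$. This polytope is symmetric in all coordinate hyperplanes.

The lattice points of $P$ and of $P+W$ lie in the layers $s=0,\pm1$. Fix $n$, divide every lattice sum by $(2R)^k$, and let $R\to\infty$. Both sides of (Z′) have degree $n+1$ in these sums, so this normalization does not affect the inequality.

*The left side.* The normalized $G(P)$ has limit at least $1$. The normalized $\sum f^{n+1}$ tends to
$$\Big(\int_0^1+2\int_0^{1/2}\Big)kr^{k-1}(1-r)^{n+1}dr\ \ge\ 2\int_0^1kr^{k-1}(1-r)^{n+1}dr=2\binom{2n-1}{n-2}^{-1}.$$
The inequality holds because, for $r\le1/2$, the integrand is at least as large at $r$ as at $1-r$. Since $\binom{2n}{n-1}/\binom{2n-1}{n-2}=\frac{2n}{n-1}$, the normalized left side of (Z′) has limit greater than $4$.

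*The right side.* We have $f^W(x,s)\le1-\|x\|_\infty/R+1/R$. A point of $P+W$ with $s=\pm1$ comes from a point of $P$ with $|s|\ge\delta$, so it satisfies $\|x\|_\infty\le R(1-\delta/2)+1$. The upper limit of the normalized $\sum f^W$ is therefore at most
$$\Big(\int_0^1+2\int_0^{1-\delta/2}\Big)kr^{k-1}(1-r)\,dr\le\frac{1+(2+n\delta)e^{-k\delta/2}}{n-1}.$$
Since $a>2$, we have $(2+n\delta)e^{-k\delta/2}=o(1/n)$ as $n\to\infty$. So the normalized right side of (Z′) has upper limit at most
$$\Big(\frac n{n-1}\Big)^{n+1}\big(1+o(1/n)\big)^{n+1}=e+o(1).$$

As $e<4$, (Z′) fails once $n$, and then $R$, are large enough. ∎

## 6. Proof of Theorem 4

**The case $\varepsilon\ge1/2$.** It suffices to take $W=[-\frac12,\frac12]^d$ and $N=G(P)>0$. After a lattice translation, the maximum $M$ of $f$ on $P\cap\mathbb Z^d$ is attained at $0$.

Let $s_0=1/(4d)$. For $0\le s\le s_0$, define a nondecreasing map of $\mathbb Z$ by
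$$\rho_s(k)=k-\lfloor sk+\tfrac12\rfloor,$$
and apply it coordinatewise on $\mathbb Z^d$. For $x\in P\cap\mathbb Z^d$ we have $\rho_s(x)\in(1-s)x+W$ and $f((1-s)x)\ge sM$. Thus $f^W(\rho_s(x))\ge sM$.

Say that $k$ *collides* at $s$ if $\rho_s(k)=\rho_s(k+1)$. In that case $[sk,s(k+1)]$ contains some $h\in\mathbb Z+\frac12$.

Let $k\ge0$. Then $0<h\le s_0(k+1)$, which leaves at most $2s_0(k+1)$ values of $h$. For each of them, $0\le s-\frac h{k+1}\le\frac{s_0}{k+1}$. So $k$ collides on a set of $s$ of measure at most $2s_0^2$. The reflection $k\mapsto-1-k$ gives the same bound for $k<0$.

The map $\rho_s$ is injective on the points that have no colliding coordinate. Therefore
$$\sum f^W\ge M\int_0^{s_0}\#\rho_s(P\cap\mathbb Z^d)\,ds\ge MN(s_0-2ds_0^2)=\frac{MN}{8d}.$$
It follows that
$$\mathcal I(K)N^n\le\frac{(MN)^{n+1}}{n+1}\le8\,(8n)^n\Big(\sum f^W\Big)^{n+1}.$$

**The case $0<\varepsilon<1/2$.** Let $W=[-\varepsilon,\varepsilon]^d$ and $\kappa=(1-\varepsilon)/\varepsilon>1$. Fix even positive integers $w_1<w_2<\cdots$ with $\sqrt\kappa\le w_{j+1}/w_j<\kappa$. This is possible if $w_1$ is large. Put $t_0=\varepsilon/w_1$.

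Let $l=\lfloor\alpha d\rfloor$, where $\alpha=\alpha(\varepsilon)>0$ is small. Let $k=d-l$ and $w=(w_1,\dots,w_l)$. Define
$$P=\{(tw,x)\in\mathbb R^l\times\mathbb R^k:\ 0\le t\le1,\ \|x\|_\infty\le(1-t)R\},\qquad f(tw,x)=t .$$

Suppose $z\in\mathbb Z^l$ and $\|z-tw\|_\infty\le\varepsilon$ for some $t\in[0,1]$. Then $z$ is the coordinatewise rounding of $tw$, so at most $1+lw_l$ points $z$ occur. Moreover, $t$ avoids the intervals $(\varepsilon/w_j,(1-\varepsilon)/w_j)$ for $j\le l$. Consecutive intervals overlap, and together they cover $(\varepsilon/w_l,t_0]$. Hence $t\le\varepsilon/w_l$ if $z=0$, and $t>t_0$ if $z\ne0$.

Divide all lattice sums by $(2R)^k$ and let $R\to\infty$. The normalized $\sum f^W$ has upper limit at most
$$\frac1{w_l}+(1+lw_l)(1-t_0)^k .$$
We have $\kappa^{(l-1)/2}\le w_l\le w_1\kappa^l$. So if $\alpha$ is small enough, this bound is at most $e^{-a'n}$ for all large $n$, with some $a'=a'(\varepsilon)>0$.

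The layer $t=0$ shows that the normalized $G(P)$ has lower limit at least $1$. Since $w/2\in\mathbb Z^l$, the layer $t=\frac12$ shows that the normalized $\sum f^{n+1}$ has lower limit at least $2^{-n-1-k}\ge4^{-n}$.

The hypograph of $f$ may have empty interior, so for each $R$ we let $K$ be a small closed neighbourhood of it. This does not decrease $\mathcal I(K)$ or $G(P)$. By compactness, $\mu(K^s+W)$ tends to $\sum f^W$ as the neighbourhood shrinks. We conclude that
$$\Gamma_n(\varepsilon)\le(n+1)\,4^n\,e^{-a'n(n+1)}$$
for all large $n$, which proves the theorem. ∎

## References

[ALM] D. Alonso-Gutiérrez, E. Lucas, J. Martín Goñi, *A discrete approach to Zhang's projection inequality*, arXiv:2509.14986 (2025).

[ALY] D. Alonso-Gutiérrez, E. Lucas, J. Yepes Nicolás, *On Rogers–Shephard type inequalities for the lattice point enumerator*, Commun. Contemp. Math. 25 (2023), 2250022.

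[AS] D. Alonso-Gutiérrez, J. Sánchez-Loscertales, *A discrete approach to the functional Zhang's projection inequality*, arXiv:2607.20018 (2026).

[Be] L. Berwald, *Verallgemeinerung eines Mittelwertsatzes von J. Favard für positive konkave Funktionen*, Acta Math. 79 (1947), 17–37.

[Bo] C. Borell, *Convex set functions in d-space*, Period. Math. Hungar. 6 (1975), 111–136.

[BL] H. J. Brascamp, E. H. Lieb, *On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation*, J. Funct. Anal. 22 (1976), 366–389.

[Fr] M. Fradelizi, *Sections of convex bodies through their centroid*, Arch. Math. 69 (1997), 515–522.

[FL] A. Freyer, E. Lucas, *Interpolating between volume and lattice point enumerator with successive minima*, arXiv:2105.13090 (2021).

[GZ] R. J. Gardner, G. Zhang, *Affine inequalities and radial mean bodies*, Amer. J. Math. 120 (1998), 505–528.
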